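\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\qedef}{\hfill$\diamondsuit$}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\ep}{\varepsilon}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rel}{{\mathcal R}}
\newcommand{\X}{{\mathcal X}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The asymptotic series without full linear independence]{Biases in the Shanks--R\'enyi Prime Number Race: The asymptotic series without full linear independence}
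\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a$ be a nonsquare and $b$ a square modulo $q$, and let $\delta(q;a,b)$ be the logarithmic density of the set of $x$ with $\pi(x;q,a)>\pi(x;q,b)$. Fiorilli and Martin expanded $\delta(q;a,b)$ in an asymptotic series, assuming GRH and the linear independence over $\Q$ of the ordinates of the zeros of Dirichlet $L$-functions. We prove on GRH that their series, taken to order $K$, remains valid if one excludes only those integer relations whose coefficients are at most $2K+2$ in absolute value. This hypothesis allows every ordinate to be rational. It is also enough to exclude the relations with coefficients $0,\pm1$ together with the relations of length at most $6K+8$. Our error term is uniform in $K$: the series diverges, but a suitable truncation has error $O(\exp(-c\phi(q)\log q))$. Finally, we construct small hypothetical perturbations of the zeros for which the bound $2K+2$ cannot be lowered, and others which show that excluding relations of bounded length does not by itself determine even the leading term.
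\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Any two reduced residue classes modulo $q$ contain asymptotically the same number of primes, yet the race between them need not be fair. Write $\pi(x;q,a)$ for the number of primes $p\le x$ with $p\equiv a\pmod q$. If $a$ is a nonsquare and $b$ is a square modulo $q$, then $\pi(x;q,a)$ appears to lead $\pi(x;q,b)$ more often than not; this is Chebyshev's bias. \emph{Throughout the paper, $q\ge3$, and $a$ and $b$ are reduced residues modulo $q$ with $a$ a nonsquare and $b$ a square.}

Rubinstein and Sarnak \cite{RS} measured the bias by the logarithmic density $\delta(q;a,b)$ of the set of $x\ge1$ for which $\pi(x;q,a)>\pi(x;q,b)$. They worked under two hypotheses on the Dirichlet $L$-functions modulo $q$:
\begin{itemize}
\item GRH, which places every nontrivial zero on the line $\Re s=\frac12$;
\item LI, which forbids any rational linear relation among the nonnegative ordinates of these zeros.
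\end{itemize}
They deduced that $\delta(q;a,b)$ exists and tends to $\frac12$ as $q\to\infty$. From the same hypotheses, Fiorilli and Martin \cite[Theorem 1.1]{FM} obtained, for each fixed integer $K\ge0$, the expansion
\begin{equation}\label{FM formula}
\delta(q;a,b)=\frac12+\frac{\rho}{\sqrt{2\pi V}}\sum_{\ell=0}^K\frac1{V^\ell}\sum_{j=0}^\ell\rho^{2j}s_{q;a,b}(\ell,j)+O_K\bigg(\frac{\rho^{2K+3}}{V^{K+3/2}}\bigg).
\end{equation}
Here $\rho=\rho(q)=q^{o(1)}$ is the number of square roots of $1$ modulo $q$. The variance $V=V(q;a,b)\sim2\phi(q)\log q$ and the coefficients $s_{q;a,b}(\ell,j)$ are recalled in Definition~\ref{V def}.

Later work has mostly followed two paths. Lamzouri \cite{La}, Harper and Lamzouri \cite{HL}, Ford, Harper and Lamzouri \cite{FHL}, and Lin and Martin \cite{LM} estimated the densities in races with more contestants, always under LI. Martin and Ng \cite{MN} and Devin \cite{De} weakened LI considerably, but their conclusions are qualitative: densities exist, or are positive. As far as we know, \eqref{FM formula} is still the most precise formula for a two-way race, and it has been proved only under LI.

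In this paper we ask how much of LI is needed for \eqref{FM formula}. Our main theorem, proved in Section~\ref{series section}, weakens the hypothesis and at the same time makes the error term uniform in $K$.

\begin{theorem}\label{main theorem}
Assume GRH, and let $K\ge0$ be an integer. In the terminology of Definition~\ref{relation def}, suppose that at least one of the following holds:
\begin{enumerate}
\item $\Gamma(q;a,b)$ is $(2K+2)$-independent;
\item $\Gamma(q;a,b)$ is $1$-independent and has no relation of length at most $6K+8$.
\end{enumerate}
Then $\delta(q;a,b)$ exists, and
\begin{multline}\label{main formula}
\delta(q;a,b)=\frac12+\frac{\rho}{\sqrt{2\pi V}}\sum_{\ell=0}^K\frac1{V^\ell}\sum_{j=0}^\ell\rho^{2j}s_{q;a,b}(\ell,j)\\
+O\bigg(\frac\rho{\sqrt V}\bigg(\frac CV\Big(K+1+\frac{\rho^2}{K+1}\Big)\bigg)^{K+1}\bigg),
\end{multline}
where $C$ and the implied constant are absolute. In particular, \eqref{FM formula} holds.
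\end{theorem}

The terms used in this statement have the following meanings.

\begin{definition}\label{relation def}
Let $\Gamma$ be a countable family of real numbers, with repetitions allowed. A \emph{relation} is a nonzero, finitely supported integer vector $n=(n_\gamma)_{\gamma\in\Gamma}$ with $\sum n_\gamma\gamma=0$. Its \emph{length} is $|n|=\sum|n_\gamma|$. For an integer $m\ge1$, the family is \emph{$m$-independent} if no relation satisfies $\max|n_\gamma|\le m$. Thus $1$-independence means that distinct finite subfamilies have distinct sums, and linear independence means $m$-independence for every $m$.

We write $\Gamma(q;a,b)$ for the family of all $\gamma\ge0$ with $L(\frac12+i\gamma,\chi)=0$, counted with multiplicity, as $\chi$ runs over the characters modulo $q$ with $\chi(a)\ne\chi(b)$.
\qedef
\end{definition}

\begin{definition}\label{V def}
If $\gamma\in\Gamma(q;a,b)$ comes from the character $\chi$, put
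\[
\alpha_\gamma=\alpha_\chi=\bar\chi(b)-\bar\chi(a),\qquad w_\gamma=\frac{2\alpha_\gamma}{\frac12+i\gamma}.
\]
Let $J_k$ denote the Bessel function of order $k$, and define $V$, $\Phi$ and the numbers $W_\nu$ by
\[
V=\frac12\sum_\gamma|w_\gamma|^2,\qquad \Phi(x)=\prod_\gamma J_0(|w_\gamma|x),\qquad \log\Phi(x)=-V\sum_{\nu=1}^\infty W_\nu x^{2\nu},
\]
the last equation holding near $x=0$. For $0\le j\le\ell$, put
\[
s_{q;a,b}(\ell,j)=\frac{(-1)^j}{(2j+1)!}\sum_{\substack{i_2,\dots,i_{\ell+1}\ge0\\ i_2+2i_3+\dots+\ell i_{\ell+1}=\ell-j}}\big(2(\ell+i_2+\dots+i_{\ell+1})-1\big)!!\prod_{\nu=2}^{\ell+1}\frac{(-W_\nu)^{i_\nu}}{i_\nu!},
\]
with $(-1)!!=1$. These quantities agree with those of \cite[Definitions 1.3, 2.9, 2.11 and 2.23]{FM} when $0\notin\Gamma(q;a,b)$, a condition that follows from $1$-independence. Finally, let
\[
\delta^*=\frac12+\frac1{2\pi}\int_{-\infty}^\infty\frac{\sin\rho x}x\,\Phi(x)\,dx,
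\]
which is the value that LI would give to $\delta(q;a,b)$.
\qedef
\end{definition}

Hypotheses that exclude only relations with small coefficients go back to Bateman, Brown, Hall, Kloss and Stemmler \cite{BBHKS}. They were developed by Diamond \cite{Di}, Anderson and Stark \cite{AS}, and Best and Trudgian \cite{BT}, among others, in order to prove oscillation theorems. Unlike LI, and unlike the self-sufficiency hypotheses of \cite{MN}, they say nothing about irrationality. Indeed, any sequence of positive numbers can be approximated as closely as we like by an $m$-independent sequence of \emph{rational} numbers, since each new term has only finitely many values to avoid. For comparison, it is an open problem to show that even one ordinate of $\zeta(s)$ is irrational \cite[\#1]{HKMN}.

The uniformity in $K$ appears to be new even under LI. It yields an exponentially small error term, where \eqref{FM formula} saves only a fixed power of $q$.

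\begin{cor}\label{exponential cor}
There is an absolute constant $c>0$ such that the error term in \eqref{main formula} is $O(e^{-cV})$ when $K=\lfloor cV\rfloor$. On GRH and LI, this truncation therefore gives $\delta(q;a,b)$ with error $O(q^{-c'\phi(q)})$ for an absolute constant $c'>0$.
\end{cor}

One cannot let $K$ tend to infinity. Proposition~\ref{divergence prop} shows that the series diverges for every race, and that the factor $(K+1)^{K+1}$ in \eqref{main formula} cannot be replaced by $(o(K))^{K+1}$.

Theorem~\ref{main theorem}(a) rests on the following estimate, established in Section~\ref{comparison section}, for the total influence of all relations with large coefficients.

\begin{theorem}\label{comparison theorem}
Assume GRH, and suppose that $\Gamma(q;a,b)$ is $m$-independent. Then $\delta(q;a,b)$ exists, and with absolute constants,
\[
\delta(q;a,b)-\delta^*\ll\begin{cases}(Cm/V)^{m/2},&\text{if $m$ is odd},\\ \rho\,(Cm/V)^{(m+1)/2},&\text{if $m$ is even}.\end{cases}
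\]
\end{theorem}

Taking $m=1$, and evaluating $\delta^*$ by Proposition~\ref{series prop}, we find that GRH and distinct subset sums already imply
\[
\delta(q;a,b)=\frac12+\frac{\rho+O(1)}{\sqrt{2\pi V}}.
\]
This is an asymptotic formula for the bias whenever the number of prime factors of $q$ tends to infinity, and hence for almost all $q$.

If we are content with upper and lower densities, the independence hypothesis can be reduced to finitely many inequalities (Section~\ref{finite section}).

\begin{theorem}\label{finite theorem}
Assume GRH, and impose condition {\rm(a)} or {\rm(b)} of Theorem~\ref{main theorem} only on the elements of $\Gamma(q;a,b)$ not exceeding $q^{4K+9}$. Then the upper and lower logarithmic densities of $\{x\colon\pi(x;q,a)>\pi(x;q,b)\}$ both satisfy \eqref{FM formula}.
\end{theorem}

One would most like to have \eqref{FM formula} on GRH alone, and we do not prove this. Our last theorem shows that it cannot follow from the explicit formula together with approximate information about the positions of the zeros. It also shows that, for arguments of this kind, Theorems~\ref{main theorem}(a) and~\ref{comparison theorem} are best possible for each fixed $K$ and $m$, and that neither half of condition (b) can be omitted. The theorem concerns hypothetical configurations of zeros, in the spirit of the barriers of Ford and Konyagin \cite{FK}, although ours lie on the critical line.

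\begin{theorem}\label{barrier theorem}
Assume GRH. Fix $0<\ep\le1$ and positive integers $m$ and $L$. The following hold for all sufficiently large $q$ and all $a$ and $b$, in the notation of Definition~\ref{perturbation def}.
\begin{enumerate}
\item There is an $m$-independent $\ep$-perturbation of $\Gamma(q;a,b)$ for which
\[
|\tilde\delta-\tilde\delta^*|\gg_{m,\ep}\begin{cases}\tilde V^{-m/2},&\text{if $m$ is odd},\\ \rho\,\tilde V^{-(m+1)/2},&\text{if $m$ is even}.\end{cases}
\]
In particular, \eqref{FM formula} fails for suitable $(2K+1)$-independent perturbations.
\item There is an $\ep$-perturbation of $\Gamma(q;a,b)$ that has no relation of length at most $L$ and for which
\[
\bigg|\tilde\delta-\frac12-\frac\rho{\sqrt{2\pi\tilde V}}\bigg|\gg_{L,\ep}\frac\rho{\sqrt{\tilde V}}.
\]
\end{enumerate}
\end{theorem}

\begin{definition}\label{perturbation def}
An \emph{$\ep$-perturbation} of $\Gamma(q;a,b)$ is a family of distinct positive numbers $\tilde\gamma$ with $|\tilde\gamma-\gamma|\le\ep$, each attached to the same character as $\gamma$. A tilde on a quantity from Definition~\ref{V def} means that it is formed with the $\tilde\gamma$. The limiting logarithmic distributions of $\rho+\Re\sum_{\tilde\gamma\le T}\tilde w_\gamma x^{i\tilde\gamma}$ converge as $T\to\infty$, and $\tilde\delta$ is the mass that their limit gives to $(0,\infty)$.
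\qedef
\end{definition}

Without LI, the characteristic function of the race is no longer the product $\Phi$, and Section~\ref{trig section} supplies two substitutes for the product formula. Near the origin, we write the characteristic function as a sum over relations, which we bound by a random-sign argument of the type used by Tuza \cite{Tu} for systems of set pairs. Far from the origin this sum is too large to be useful. There we apply van der Corput differencing over a Bohr-type set, which returns us to the first situation, and finish with a Riesz product, as in the inequalities of Rudin \cite{Ru} and Chang \cite{Ch}. For Hadamard-lacunary frequencies, the behaviour near the origin has been studied since Salem and Zygmund \cite{SZ}; see \cite{AFHM} for recent related estimates. Section~\ref{density section} applies these tools to the prime number race, and Section~\ref{barrier section} proves Theorem~\ref{barrier theorem}.

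The letters $c$ and $C$ denote positive absolute constants that may change from line to line. Implied constants are absolute unless we say otherwise.

\section{Trigonometric series with few linear relations}\label{trig section}

In this section $\Gamma$ is an arbitrary countable family of real numbers. We count its relations in Section~\ref{counting section}. We then estimate the characteristic function of a trigonometric series with frequencies $\Gamma$, first for small coefficients in Section~\ref{small section} and then for arbitrary coefficients in Section~\ref{large section}.

\subsection{Counting relations}\label{counting section}

Let $\Rel$ be the group consisting of all relations and the zero vector. For a family $u=(u_\gamma)$ of nonnegative numbers, write $u^{[n]}=\prod_\gamma u_\gamma^{|n_\gamma|}$.

\begin{lemma}\label{sign lemma}
Suppose that $\Gamma$ is $m$-independent. Let $d$ be a positive integer and $\Delta\subset\Gamma$. Let $\mathcal F\subset\Rel$ be a set of vectors that agree with one another outside $\Delta$, and whose coordinates in $\Delta$ all lie in $\{0,\pm d,\dots,\pm md\}$. Then
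\[
\sum_{n\in\mathcal F}2^{-\#\{\gamma\in\Delta\colon n_\gamma\ne0\}}\le1.
\]
\end{lemma}

\begin{proof}
Choose independent uniform signs $e_\gamma$ for $\gamma\in\Delta$. The summand is the probability that $e_\gamma n_\gamma\ge0$ for all $\gamma\in\Delta$. If this event occurs for both $n$ and $n'$, then $(n-n')/d$ is an element of $\Rel$ with all coordinates in $[-m,m]$, and so $n=n'$. The events are therefore disjoint.
\end{proof}

\begin{prop}\label{count one prop}
If $\Gamma$ is $1$-independent and $0\le u_\gamma\le\frac12$ for all $\gamma$, then
\[
\sum_{n\in\Rel}u^{[n]}\le\exp\Big(12\sum_\gamma u_\gamma^3\Big).
\]
\end{prop}

\begin{proof}
Write $n=n'+2n''+n'''$, where the three vectors have disjoint supports, $n'$ and $n''$ have coordinates in $\{0,\pm1\}$, and the nonzero coordinates of $n'''$ are at least $3$ in absolute value. Put $A=u^{[n']}$ and $B=u^{[n'']}$. The weighted inequality of arithmetic and geometric means gives
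\[
AB^2\le\tfrac13A^3\,4^{|n'|}\,2^{-|n''|}+\tfrac23B^3\,2^{|n''|/2}\,2^{-|n'|}.
\]
We sum this over all $n\in\Rel$ with a given $n'''$. When $n'$ is also fixed, Lemma~\ref{sign lemma} with $d=2$ gives $\sum2^{-|n''|}\le1$. When $n''$ is fixed instead, the lemma with $d=1$ gives $\sum2^{-|n'|}\le1$. In each case $\Delta$ is the complement of the supports of the two fixed vectors. Hence the sum of $AB^2$ is at most
\[
\frac13\prod_\gamma(1+8u_\gamma^3)+\frac23\prod_\gamma(1+2^{3/2}u_\gamma^3)\le\exp\Big(8\sum_\gamma u_\gamma^3\Big).
\]
The sum of $u^{[n''']}$ over all possible $n'''$ is $\prod_\gamma\big(1+2u_\gamma^3/(1-u_\gamma)\big)\le\exp(4\sum u_\gamma^3)$, and the proposition follows.
\end{proof}

\begin{prop}\label{count m prop}
Suppose that $\Gamma$ is $m$-independent with $m\ge2$, and put
\[
\kappa(n)=|n|-2\,\#\{\gamma\colon|n_\gamma|>m\}.
\]
Then $\kappa(n)\ge m$ for every relation $n$. If $\lambda>0$ and $0\le\lambda u_\gamma\le\frac1{100}$ for all $\gamma$, then
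\[
\sum_{n\in\Rel}\lambda^{\kappa(n)}u^{[n]}\le\exp\Big(\frac18\sum_\gamma u_\gamma^2\Big).
\]
\end{prop}

\begin{proof}
Call a coordinate \emph{large} if it exceeds $m$ in absolute value. Every relation has a large coordinate. If it has exactly one, then it has some other nonzero coordinate, because $0\notin\Gamma$; thus $|n|\ge m+2$ and $\kappa(n)\ge m$. If it has at least two, then $\kappa(n)\ge2(m-1)\ge m$.

Now fix the positions and values of the large coordinates. Every other nonzero coordinate contributes a factor $(\lambda u_\gamma)^{|n_\gamma|}\le\frac12$ to the summand. By Lemma~\ref{sign lemma} with $d=1$, the products of these factors have sum at most $1$. Summing over the large coordinates, we obtain the bound
\[
\prod_\gamma\Big(1+2u_\gamma^2\sum_{k>m}(\lambda u_\gamma)^{k-2}\Big)\le\prod_\gamma\Big(1+\frac2{99}u_\gamma^2\Big)\le\exp\Big(\frac18\sum_\gamma u_\gamma^2\Big).\qedhere
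\]
\end{proof}

\subsection{The characteristic function for small coefficients}\label{small section}

\begin{definition}\label{Psi def}
Let $G$ be the closure of $\{(e^{i\gamma y})_{\gamma\in\Gamma}\colon y\in\R\}$ in the product of unit circles indexed by $\Gamma$. Let $Z=(Z_\gamma)$ be distributed according to the Haar probability measure $\mu$ of this compact group. For a finitely supported integer vector $n$, we have
\begin{equation}\label{orthogonality}
\E\prod_\gamma Z_\gamma^{n_\gamma}=\begin{cases}1,&\text{if }n\in\Rel,\\0,&\text{otherwise}.\end{cases}
\end{equation}
For complex numbers $w=(w_\gamma)$ with $\|w\|^2=\sum|w_\gamma|^2<\infty$, put
\[
Y(w)=\Re\sum_\gamma w_\gamma Z_\gamma,\qquad\Psi(w)=\E e^{iY(w)},\qquad\Psi^*(w)=\prod_\gamma J_0(|w_\gamma|),
\]
provided that the series converges in $L^2(G)$. If the elements of $\Gamma$ are distinct, then the $Z_\gamma$ are orthonormal, so the series always converges and $\Psi$ is continuous on $\ell^2$. If $\Gamma$ is linearly independent, then $\Psi=\Psi^*$. Every bound for $\Psi$ in this section therefore holds for $\Psi^*$ as well.
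\qedef
\end{definition}

Suppose that $w$ is finitely supported, and write $w_\gamma=u_\gamma e^{i\theta_\gamma}$ with $0\le u_\gamma\le1$. The Jacobi--Anger expansion $e^{iu\cos\theta}=\sum_k i^{|k|}J_{|k|}(u)e^{ik\theta}$ and equation \eqref{orthogonality} give, after pairing $n$ with $-n$,
\begin{equation}\label{Jacobi}
\Psi(w)=\Psi^*(w)\sum_{n\in\Rel}i^{|n|}\cos\Big(\sum_\gamma n_\gamma\theta_\gamma\Big)\prod_\gamma\frac{J_{|n_\gamma|}(u_\gamma)}{J_0(u_\gamma)}.
\end{equation}

\begin{prop}\label{small prop}
Suppose that $\Gamma$ is $1$-independent. Let $0<U\le1$, and let $w\in\ell^2$ satisfy $|w_\gamma|\le U/100$ for all $\gamma$.
\begin{enumerate}
\item We have $|\Psi(w)|\le e^{-\|w\|^2/8}$.
\item If every relation has length at least $g$, then $|\Psi(w)-\Psi^*(w)|\le U^{g/3}e^{-\|w\|^2/8}$.
\item If $\Gamma$ is $m$-independent, then $|\Psi(w)-\Psi^*(w)|\le U^me^{-\|w\|^2/8}$. If moreover $m$ is even, then $|\Im\Psi(w)|\le U^{m+1}e^{-\|w\|^2/8}$.
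\end{enumerate}
\end{prop}

\begin{proof}
By continuity we may assume that $w$ is finitely supported. For $0\le u\le1$ we have $\frac34\le J_0(u)\le e^{-u^2/4}$ (for the upper bound see \cite[Lemma 2.8]{FM}) and $|J_k(u)|\le(u/2)^k$. Hence $0<\Psi^*(w)\le e^{-\|w\|^2/4}$, and the summand in \eqref{Jacobi} is at most $u^{[n]}$ in absolute value. The summand with $n=0$ equals $1$.

Let $\lambda=U^{-1/3}\ge1$. Then $\lambda u_\gamma\le\frac12$ and $12\lambda^3\sum u_\gamma^3\le\frac{12}{100}\|w\|^2$, so Proposition~\ref{count one prop} gives
\[
\sum_{n\in\Rel}\lambda^{|n|}u^{[n]}\le e^{\|w\|^2/8}.
\]
This proves (a) and (b). A relation of length $1$ or $2$ would contradict $1$-independence, so (b) with $g=3$ gives (c) for $m=1$.

For $m\ge2$, Proposition~\ref{count m prop} with $\lambda=1/U$ shows that the sum of $u^{[n]}$ over all relations is at most $U^me^{\|w\|^2/8}$. Only relations of odd length contribute to the imaginary part of \eqref{Jacobi}. For these relations $\kappa(n)$ is odd, and so it is at least $m+1$ when $m$ is even. This completes the proof of (c).
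\end{proof}

\subsection{The characteristic function for large coefficients}\label{large section}

Under LI, the factors of $\Psi$ that come from large coefficients can simply be discarded. The next proposition shows that, under $1$-independence, the large coefficients can be removed at a cost that depends only on their product.

\begin{prop}\label{large prop}
Suppose that $\Gamma$ is $1$-independent. Let $w\in\ell^2$ and $p\ge1$, and put
\[
M=\prod_\gamma\max\{1,\lceil200\pi|w_\gamma|\rceil\},\qquad N=\#\{\gamma\colon p|w_\gamma|^2\ge2\}.
\]
Then $|\Psi(w)|^{2p}\le Me^{-N/3}$.
\end{prop}

\begin{proof}
Cut the circle indexed by $\gamma$ into $\max\{1,\lceil200\pi|w_\gamma|\rceil\}$ equal arcs; only finitely many circles are actually cut. This partitions $G$ into at most $M$ cells, and one of them, say $B$, has $\mu(B)\ge1/M$. For all $g,h\in B$ and all $\gamma$ we have $|w_\gamma(g_\gamma-h_\gamma)|\le\frac1{100}$.

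Let $F(z)=\exp(i\Re\sum w_\gamma z_\gamma)$, which is defined for almost all $z\in G$, and write $\E_{g\in B}$ for the average over $B$ with respect to $\mu$. By translation invariance, $\Psi(w)=\int_G\E_{g\in B}F(zg)\,d\mu(z)$. The Cauchy--Schwarz inequality and Proposition~\ref{small prop}(a) give
\[
|\Psi(w)|^2\le\E_{g,h\in B}\,\Psi\big((w_\gamma(g_\gamma-h_\gamma))_\gamma\big)\le\E_{g,h\in B}\exp\Big({-}\frac18\sum_\gamma|w_\gamma|^2|g_\gamma-h_\gamma|^2\Big).
\]
Raise this to the power $p$ and apply Jensen's inequality. For each $h$, extend the integral over $g$ from $B$ to $G$ and substitute $g=hz$. Since $|z_\gamma-1|^2=2(1-\Re z_\gamma)$, we obtain
\[
|\Psi(w)|^{2p}\le M\,\E\exp\Big({-}\frac p4\sum_\gamma|w_\gamma|^2(1-\Re Z_\gamma)\Big)\le M\,\E\prod_{p|w_\gamma|^2\ge2}e^{-(1-\Re Z_\gamma)/2}.
\]
By convexity, $e^{-(1-x)/2}\le\frac12(1+e^{-1})+\frac12(1-e^{-1})x$ for $|x|\le1$. We insert this bound and expand the product. By \eqref{orthogonality} and $1$-independence, only the constant term has nonzero expectation, and that term is $(\frac12(1+e^{-1}))^N\le e^{-N/3}$.
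\end{proof}

\section{The expansion of the density $\delta(q;a,b)$}\label{density section}

We now return to the primes. Section~\ref{RV section} describes the limiting distribution of the race and bounds its characteristic function. Theorem~\ref{comparison theorem} follows in Section~\ref{comparison section}. In Section~\ref{series section} we expand $\delta^*$ uniformly in $K$, which completes the proof of Theorem~\ref{main theorem}, and in Section~\ref{finite section} we prove Theorem~\ref{finite theorem}.

\subsection{The limiting distribution}\label{RV section}

Assume GRH, and take $\Gamma=\Gamma(q;a,b)$ and $w$ as in Definition~\ref{V def}. Let $w^T$ be obtained from $w$ by setting the coordinates with $\gamma>T$ equal to zero. If $\chi$ is nonprincipal with conductor $q^*$, the number of zeros of $L(s,\chi)$ with $|\gamma|\le T$ is
\begin{equation}\label{RvM}
N(T,\chi)=\frac T\pi\log\frac{q^*T}{2\pi e}+O(\log q^*T)\qquad(T\ge1);
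\end{equation}
see \cite[proof of Proposition 2.15]{FM}. The variables $Z_\gamma$ and $Z_{\gamma'}$ are orthogonal unless $\gamma$ and $\gamma'$ are equal as real numbers. With no independence hypothesis, we therefore have for $T\ge1$
\begin{equation}\label{tail}
\E\Big|\sum_{\gamma>T}w_\gamma Z_\gamma\Big|^2\le\sum_{j\ge\lfloor T\rfloor}\Big(\sum_{j<\gamma\le j+1}|w_\gamma|\Big)^2\ll\frac{\phi(q)^2\log^2qT}T.
\end{equation}
In particular, the random variable $X=\rho+Y(w)$ is well defined.

Suppose that $0\notin\Gamma$. Rubinstein and Sarnak \cite[Theorem 1.1 and Section 2.1]{RS} showed, on GRH alone, that
\[
\frac{\phi(q)\log x}{\sqrt x}\big(\pi(x;q,a)-\pi(x;q,b)\big)
\]
has a limiting logarithmic distribution, which is the weak limit as $T\to\infty$ of the limiting logarithmic distributions of $\rho+\Re\sum_{\gamma\le T}w_\gamma x^{i\gamma}$. By the Kronecker--Weyl theorem, the latter is the law of $\rho+Y(w^T)$, and so the former is the law of $X$. The lower and upper logarithmic densities $\underline\delta$ and $\overline\delta$ of $\{x\colon\pi(x;q,a)>\pi(x;q,b)\}$ consequently satisfy
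\begin{equation}\label{sandwich}
\P(X>0)\le\underline\delta\le\overline\delta\le\P(X\ge0).
\end{equation}
In the same way, $\tilde\delta=\P(\tilde X>0)$ for a perturbation.

With Section~\ref{barrier section} in view, we work in slightly greater generality. By a \emph{system} we mean a family of nonnegative numbers obtained from $\Gamma(q;a,b)$ by moving each element by at most $1$ and possibly deleting some elements smaller than $3$. Each element keeps its character, and the quantities in Definitions~\ref{V def} and~\ref{Psi def} are formed from the new family. Of course $\Gamma(q;a,b)$ is itself a system.

\begin{lemma}\label{system lemma}
There is an absolute constant $T_0\ge1$ such that every system satisfies:
\begin{enumerate}
\item $|w_\gamma|\le\min\{8,9/(1+\gamma)\}$;
\item $\#\{\gamma\le T\}\ll\phi(q)T\log qT$ for $T\ge1$;
\item $\#\{\gamma\le T\colon|\alpha_\gamma|\ge1\}\gg\phi(q)T\log qT$ for $T\ge T_0$;
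\item $\|w^T\|^2\asymp V\asymp\phi(q)\log q$ for $T\ge T_0$.
\end{enumerate}
Moreover, if $q$ is large, at least $\phi(q)/4$ characters have $|\alpha_\chi|\ge1$ and $q^*\ge\sqrt q$.
\end{lemma}

\begin{proof}
Part (a) follows from $|\alpha_\gamma|\le2$ and $1+\gamma\le\sqrt5\,|\frac12+i\gamma|$, and part (b) follows from \eqref{RvM}.

Let $\X$ be the set of characters with $|\alpha_\chi|\ge1$. Since $\sum_\chi|\alpha_\chi|^2=2\phi(q)$ and $|\alpha_\chi|\le2$, we have $\#\X\ge\phi(q)/3$. By \cite[Proposition 3.3]{FM},
\[
\sum_\chi\log\frac q{q^*}=\phi(q)\sum_{p\mid q}\frac{\log p}{p-1}=o(\phi(q)\log q),
\]
so only $o(\phi(q))$ characters have $q^*<\sqrt q$. This proves the final assertion. It also shows that $\sum_{\chi\in\X}\log q^*\gg\phi(q)\log q$ for large $q$, and for bounded $q$ this is clear from $q^*\ge3$. The set $\X$ is closed under conjugation, so its characters have at least $\frac12\sum_{\chi\in\X}N(T-1,\chi)$ ordinates in $[0,T-1]$. At most $O(\phi(q)\log q)$ of these are deleted, and (c) follows from \eqref{RvM} if $T_0$ is large enough. Finally, the upper bound in (d) follows from (a) and (b), and the lower bound from (c) with $T=T_0$.
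\end{proof}

\begin{prop}\label{decay prop}
There is an absolute constant $c_0>0$ with the following property. Let $T_0\le T\le\infty$, and consider a system whose elements not exceeding $T$ are $1$-independent. Then
\[
|\Psi(tw^T)|\le\exp(-cV\min\{t^2,|t|\})\qquad\text{for real $t$ with }|t|\le c_0T.
\]
The same bound holds for $\Psi^*(tw^T)$ with no independence hypothesis.
\end{prop}

\begin{proof}
We apply the results of Section~\ref{trig section} to the elements not exceeding $T$, and we may assume that $t>0$. For $t\le\frac1{800}$, the bound follows from Proposition~\ref{small prop}(a) and Lemma~\ref{system lemma}(a) and (d).

For $t>\frac1{800}$, we apply Proposition~\ref{large prop} to $tw^T$. Put $A=12000t$. Each factor of $M$ that exceeds $1$ is at most $400\pi t|w_\gamma|\le A/(1+\gamma)$. Therefore
\[
\log M\le\sum_{1+\gamma\le A}\log\frac A{1+\gamma}=\int_1^A\#\{\gamma\colon1+\gamma\le v\}\,\frac{dv}v\ll\phi(q)A\log qA.
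\]
Let $D\ge T_0$ be a constant, and take $p=2(12000D)^2$ and $c_0=1/(12000D)$, so that $DA\le T$. If $\gamma\le DA$ and $|\alpha_\gamma|\ge1$, then $|w_\gamma|\ge1/(DA)$, and so $p|tw_\gamma|^2\ge2$. By Lemma~\ref{system lemma}(c), we have $N\gg D\phi(q)A\log qA$, with an implied constant independent of $D$. Fix $D$ so large that $\log M\le N/6$. Then $|\Psi(tw^T)|\le e^{-N/(12p)}\le e^{-cVt}$.

For $\Psi^*$, we run the same argument with the coefficients $w_\gamma$ attached to linearly independent frequencies.
\end{proof}

\subsection{Comparison with the independent case}\label{comparison section}

For $\kappa\ge1$, write $E(\kappa)=(C\kappa/V)^{\kappa/2}$, where $C$ is a sufficiently large absolute constant.

\begin{prop}\label{integral prop}
Let $T_0\le T\le\infty$, and consider a system whose elements not exceeding $T$ are $m$-independent. Put
\[
I=\int_0^{c_0T}\Big|\Im\Big(e^{i\rho t}\big(\Psi(tw^T)-\Psi^*(tw^T)\big)\Big)\Big|\,\frac{dt}t.
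\]
Then $I\ll E(m)$, and $I\ll\rho E(m+1)$ if $m$ is even. If every relation among these elements has length at least $g\ge3$, then also $I\ll E(g/3)$.
\end{prop}

\begin{proof}
For $t\le\frac1{800}$ we use Proposition~\ref{small prop} with $U=800t$. The absolute value in the integrand is at most $(800t)^\kappa e^{-cVt^2}$, both for $\kappa=m$ and for $\kappa=g/3$. Since $\Psi^*$ is real, it is also at most $\rho t|\Psi-\Psi^*|+|\Im\Psi|$, which for even $m$ is at most $2\rho(800t)^{m+1}e^{-cVt^2}$. For every $\kappa\ge1$, Stirling's formula gives
\[
\int_0^\infty(800t)^\kappa e^{-cVt^2}\,\frac{dt}t\ll E(\kappa).
\]
By Proposition~\ref{decay prop}, the range $t>\frac1{800}$ contributes $O(e^{-cV})$. This is also $O(E(\kappa))$, because
\begin{equation}\label{exp bound}
e^{-y}\le(z/y)^z\qquad(y,z>0).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{comparison theorem}]
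By Proposition~\ref{decay prop} with $T=\infty$, the characteristic function $e^{i\rho t}\Psi(tw)$ of $X$ is integrable. Thus $X$ has a density, and \eqref{sandwich} shows that $\delta(q;a,b)$ exists. Fourier inversion gives
\begin{equation}\label{inversion}
\delta(q;a,b)=\P(X>0)=\frac12+\frac1\pi\int_0^\infty\Im\big(e^{i\rho t}\Psi(tw)\big)\,\frac{dt}t.
\end{equation}
The same expression with $\Psi^*(tw)=\Phi(t)$ in place of $\Psi(tw)$ equals $\delta^*$. Hence $|\delta(q;a,b)-\delta^*|\le I/\pi$ with $T=\infty$, and Proposition~\ref{integral prop} finishes the proof.
\end{proof}

\subsection{Derivation of the uniform series}\label{series section}

The proof of \eqref{FM formula} in \cite{FM} multiplies together $K+1$ truncated power series. To keep track of the dependence on $K$, we use instead the change of variables from Laplace's method.

\begin{prop}\label{series prop}
For every system and every $K\ge0$, the number $\delta^*$ is given by the right-hand side of \eqref{main formula}.
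\end{prop}

\begin{proof}
The coefficient of $z^{2\nu}$ in $\log J_0(z)$ is $-\frac14$ for $\nu=1$ and is $O((5/12)^{2\nu})$ in general \cite[Lemma 2.8]{FM}. Since $|w_\gamma|\le8$, it follows that $W_1=\frac12$ and $W_\nu\ll(10/3)^{2\nu}$. For complex $|x|\le\frac14$ we may thus write
\[
\Phi(x)=e^{-Vx^2h(x)/2},\qquad h(x)=1+2\sum_{\nu\ge2}W_\nu x^{2\nu-2}=1+O(|x|^2).
\]
Put $u=xh(x)^{1/2}$ near $0$. There is an absolute $r>0$ such that the inverse function $x(u)$ is analytic for $|u|\le2r$ and satisfies $\frac12\le|x'(u)|\le2$ there. It is odd, and real for real $u$. Define
\[
Q(u)=\frac{\sin\rho x(u)}{\rho x(u)}\,x'(u)=\sum_{\ell=0}^\infty Q_\ell u^{2\ell}.
\]
Using Proposition~\ref{decay prop} for $|x|\ge x(r)\ge r/2$, we obtain
\begin{equation}\label{Laplace}
\delta^*=\frac12+\frac\rho{2\pi}\int_{-r}^rQ(u)e^{-Vu^2/2}\,du+O(e^{-cV}).
\end{equation}

Let $k=K+1$ and $\sigma=\min\{r,k/\rho\}$. If $u$ lies within $\sigma$ of the segment $[-r,r]$, then $|\Im x(u)|\le2\sigma$. Since $|(\sin z)/z|\le e^{|\Im z|}$, we have $|Q(u)|\le2e^{2k}$ there. Cauchy's estimate gives $|Q^{(j)}(u)|/j!\le2e^{2k}\sigma^{-j}$ on $[-r,r]$. For real $u$, the polynomial $P(u)=\sum_{\ell\le K}Q_\ell u^{2\ell}$ therefore satisfies
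\[
|Q(u)-P(u)|\le2e^{2k}(u/\sigma)^{2k}\quad(|u|\le r),\qquad|P(u)|\le2ke^{2k}(u/\sigma)^{2k}\quad(|u|>r).
\]
In \eqref{Laplace}, replace $Q$ by $P$ and extend the integral to $\R$. As $\int_\R u^{2\ell}e^{-Vu^2/2}\,du=\sqrt{2\pi}\,(2\ell-1)!!\,V^{-\ell-1/2}$, the result is
\[
\delta^*=\frac12+\frac\rho{\sqrt{2\pi V}}\sum_{\ell=0}^K\frac{(2\ell-1)!!\,Q_\ell}{V^\ell}+O\bigg(\frac\rho{\sqrt V}\cdot\frac{ke^{2k}(2k-1)!!}{(\sigma^2V)^k}+e^{-cV}\bigg).
\]
We have $(2k-1)!!\le k^k$ and $k/\sigma^2\ll k+\rho^2/k$, while $e^{-cV}\ll V^{-1/2}(Ck/V)^k$ by \eqref{exp bound}. The error term is thus of the required size.

It remains to identify the coefficients. The number $Q_\ell$ is the residue of $Q(u)u^{-2\ell-1}\,du$ at $0$. Returning to the variable $x$, we see that it is the coefficient of $x^{2\ell}$ in $h(x)^{-\ell-1/2}(\sin\rho x)/(\rho x)$. By the binomial theorem,
\[
(2\ell-1)!!\,h(x)^{-\ell-1/2}=\sum_{i=0}^\infty\frac{(2(\ell+i)-1)!!}{i!}\Big({-}\sum_{\nu\ge2}W_\nu x^{2\nu-2}\Big)^i.
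\]
Expanding the $i$th power by the multinomial theorem, we conclude that
\begin{equation}\label{coefficients}
(2\ell-1)!!\,Q_\ell=\sum_{j=0}^\ell\rho^{2j}s_{q;a,b}(\ell,j).\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem} and Corollary~\ref{exponential cor}]
As in the proof of Theorem~\ref{comparison theorem}, the density exists and differs from $\delta^*$ by at most $I/\pi$. Apply Proposition~\ref{integral prop} with $m=2K+2$ in case (a), and with $m=1$ and $g=6K+9$ in case (b). In both cases
\[
I\ll\rho E(2K+3)\ll\frac\rho{\sqrt V}\Big(\frac{C(K+1)}V\Big)^{K+1},
\]
and the theorem follows from Proposition~\ref{series prop}.

For the corollary we may assume that $q$ is large. Take $c=1/(4eC)$, where $C$ is the constant in \eqref{main formula}. Then $\rho\le K+1\le2cV$, and the error term is $O(e^{-K-1})=O(e^{-cV})$. Finally, $V\gg\phi(q)\log q$.
\end{proof}

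These proofs apply without change to $\tilde\delta$, so Theorems~\ref{main theorem} and~\ref{comparison theorem} also hold for every $1$-perturbation. We close this subsection with the divergence of the series.

\begin{prop}\label{divergence prop}
Assume GRH, suppose that $\Gamma(q;a,b)$ is $1$-independent, and put $A_\ell=\sum_{j\le\ell}\rho^{2j}s_{q;a,b}(\ell,j)$. Then $\limsup_{\ell\to\infty}|A_\ell|^{1/\ell}/\ell>0$.
\end{prop}

\begin{proof}
Otherwise $Q$ is entire, by \eqref{coefficients}. Let $S(x)=\int_0^x(\sin\rho y)/(\rho y)\,dy$. Then $S(x(u))=\int_0^uQ$ extends to an odd entire function of $u$, whose square is an entire function of $u^2=-2V^{-1}\log\Phi(x)$. Thus $S(x)^2=H(\log\Phi(x))$ near $x=0$ for some entire function $H$, and
\[
(S^2)'(x)=H'(\log\Phi(x))\,\Phi'(x)/\Phi(x).
\]
This identity continues analytically along any path that avoids the zeros of the entire function $\Phi$. Hence $(S^2)'$ vanishes wherever $\Phi'=0$ and $\Phi\ne0$. By Rolle's theorem, there is such a point between any two consecutive positive zeros of $\Phi$.

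Now $\Phi$ vanishes at $z_1/|w_\gamma|$, where $z_1$ is the least positive zero of $J_0$. These points are distinct as $\gamma$ runs over the ordinates of one character. By \eqref{RvM}, applied to a character and its conjugate, $(S^2)'$ therefore has $\gg_qR\log R$ zeros in $[0,R]$ for large $R$. But $(S^2)'$ is a nonzero entire function of exponential type, so it has only $O_q(R)$ such zeros by Jensen's formula.
\end{proof}

\subsection{Using only finitely many zeros}\label{finite section}

\begin{proof}[Proof of Theorem~\ref{finite theorem}]
We may assume that $q$ is large in terms of $K$. Put $T=q^{4K+9}$, and define $\eta>0$ by $\eta^2=\phi(q)(\log qT)/\sqrt T$. Then
\[
\eta\le1,\qquad\eta^2T\ge1,\qquad\eta\ll_Kq^{-K-7/4}\sqrt{\log q}\ll_KV^{-K-3/2}.
\]
Let $\xi$ be a standard normal variable independent of $X$. For every real $x$, each of $\mathbf 1_{x>0}$ and $\mathbf 1_{x\ge0}$ differs from $\P(x+\eta\xi>0)$ by at most $e^{-x^2/(2\eta^2)}$. We take expectations with $x=X$ and apply Fourier inversion. By \eqref{sandwich}, both $\underline\delta$ and $\overline\delta$ equal
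\begin{equation}\label{smoothed}
\frac12+\frac1\pi\int_0^\infty\Im\big(e^{i\rho t}\Psi(tw)\big)e^{-\eta^2t^2/2}\,\frac{dt}t+O\bigg(\eta\int_0^\infty|\Psi(tw)|e^{-\eta^2t^2/2}\,dt\bigg).
\end{equation}
By \eqref{tail} we have $\Psi(tw)-\Psi(tw^T)\ll\eta^2t$, so replacing $w$ by $w^T$ in both integrals costs $O(\eta)$. The range $t>c_0T$ then contributes
\[
\ll\int_{c_0T}^\infty\Big(\frac1t+\eta\Big)\frac{dt}{\eta^2t^2}\ll\frac1{\eta^2T^2}+\frac1{\eta T}\ll\eta.
\]
The rest of the error term in \eqref{smoothed} is $O(\eta)$ by Proposition~\ref{decay prop}. The same reasoning applies to $\delta^*$, with $\Psi^*$ in place of $\Psi$, because \eqref{tail} also holds for independent variables. Subtracting, we find that $\underline\delta$ and $\overline\delta$ are both $\delta^*+O(I+\eta)$. Propositions~\ref{integral prop} and~\ref{series prop} now give \eqref{FM formula}.
\end{proof}

\section{Hypothetical configurations of zeros}\label{barrier section}

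We prove part (a) of Theorem~\ref{barrier theorem} in Section~\ref{coefficient section} and part (b) in Section~\ref{length section}. In each case we drop the tildes once the perturbation has been constructed.

Both constructions need a supply of zeros in short intervals. On GRH, for any fixed bounded interval $J$, the number of zeros of $L(s,\chi)$ with ordinate in $J$ is $(|J|/2\pi+o(1))\log q^*$ as $q^*\to\infty$. This follows from Selberg's bound $\arg L(\frac12+it,\chi^*)\ll\log q^*/\log\log q^*$ for bounded $t$, where $\chi^*$ is the primitive character inducing $\chi$; see \cite{Se}. Let $\X'$ be the set of characters with $|\alpha_\chi|\ge1$ and $q^*\ge\sqrt q$. For large $q$, Lemma~\ref{system lemma} gives $\#\X'\ge\phi(q)/4$, and each $\chi\in\X'$ has at least $\frac1{20}|J|\log q$ ordinates in $J$.

We also use the fact that countably many real numbers can be made linearly independent by arbitrarily small moves: choose them one at a time, avoiding a countable set at each step.

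\subsection{The size of the coefficients}\label{coefficient section}

\begin{proof}[Proof of Theorem~\ref{barrier theorem}{\rm(a)}]
In this proof, implied constants may depend on $m$ and $\ep$. We will create many relations $\gamma'=(m+1)\gamma$ between ordinates of the same character $\chi$. For such a pair, the argument of $w_\gamma^{m+1}\overline{w_{\gamma'}}$ is $m\arg\alpha_\chi+\psi(\gamma)$, where
\[
\psi(y)=\arctan(2(m+1)y)-(m+1)\arctan(2y).
\]
Since $\psi(0)=0$ and $\psi(\infty)=-m\pi/2$, there are $y_1,y_2>0$ with $\psi(y_1)-\psi(y_2)=\pi/3$. For each $\chi$, at least one of the two numbers $\cos(m\arg\alpha_\chi+\psi(y_i))$ has absolute value at least $\frac12$. We may therefore choose one index $i$ and one sign that serve for at least $\phi(q)/16$ characters in $\X'$. Let $J\subset(0,\infty)$ be an open interval around $y_i$, depending only on $m$, $\ep$ and $i$, such that $|\psi(y)-\psi(y_i)|\le\frac14$ on $J$, the intervals $J$ and $(m+1)J$ are disjoint, and $(m+1)|J|\le\ep$.

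For each chosen character, form $\lfloor\frac1{20}|J|\log q\rfloor$ disjoint pairs of ordinates $\gamma\in J$ and $\gamma'\in(m+1)J$. Move all ordinates other than the $\gamma'$ slightly, keeping each paired $\gamma$ in $J$, so that they become positive and linearly independent. Then move each $\gamma'$ to $(m+1)\gamma$. The relations of this $\ep$-perturbation are generated by the equations $\gamma'=(m+1)\gamma$, and so it is $m$-independent. There are $\asymp V$ pairs, and by construction the real number
\[
B=\frac1{2^{m+1}(m+1)!}\sum_{\text{pairs}}\Re\big(w_\gamma^{m+1}\overline{w_{\gamma'}}\big)
\]
satisfies $|B|\asymp V$.

The pairs and the unpaired ordinates give independent summands of $Y(w)$. By \eqref{Jacobi}, for small $t>0$ each pair contributes to $\Psi(tw)/\Phi(t)$ the factor
\[
1+\frac{(it)^{m+2}}{2^{m+1}(m+1)!}\Re\big(w_\gamma^{m+1}\overline{w_{\gamma'}}\big)+O(t^{m+4}).
\]
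For $0<t\le V^{-1/3}$ we have $Vt^{m+2}\le1$ and $\Phi(t)=e^{-Vt^2/2}(1+O(Vt^4))$. In this range, then,
\[
\Psi(tw)-\Phi(t)=e^{-Vt^2/2}\Big(B(it)^{m+2}+O\big(Vt^{m+4}+V^2t^{m+6}+V^2t^{2m+4}\big)\Big).
\]
We insert this into \eqref{inversion} and use Proposition~\ref{decay prop} for $t>V^{-1/3}$, obtaining
\[
\delta-\delta^*=\frac B\pi\int_0^\infty\Im\big(i^{m+2}e^{i\rho t}\big)t^{m+1}e^{-Vt^2/2}\,dt+O\big(V^{-m/2-1}+V^{-m}\big).
\]
The imaginary part in the integrand is $\pm\cos\rho t$ for odd $m$ and $\pm\sin\rho t$ for even $m$. Since $\rho^2=o(V)$, the main term has absolute value $\asymp V^{-m/2}$ in the first case and $\asymp\rho V^{-(m+1)/2}$ in the second. In both cases it dominates the error term.

When $m=2K+1$, we have $|\delta-\delta^*|\gg V^{-K-1/2}$. On the other hand $\delta^*$ satisfies \eqref{FM formula}, by Proposition~\ref{series prop}, and $\rho^{2K+3}=o(V)$. Hence $\delta$ does not satisfy \eqref{FM formula}.
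\end{proof}

\subsection{The length of the relations}\label{length section}

We use the theorem of Bose and Chowla \cite{BC}: for every prime $p$ and every $d\ge2$, there are $p$ integers in $[1,p^d-1]$ whose $d$-fold sums, with repetition allowed and order ignored, are all distinct. A trigonometric sum over such a set has asymptotically Gaussian moments up to order $2d$. However, a positive proportion of the moment of order $2d$ comes from a very narrow peak, and so the bulk of the distribution cannot be Gaussian.

\begin{proof}[Proof of Theorem~\ref{barrier theorem}{\rm(b)}]
Fix $d\ge2$ with $2d\ge L$, and let $J=(1,1+\ep/2)$. For at least $\phi(q)/24$ characters in $\X'$, the numbers $\alpha_\chi$ lie in a common sector of angle $\pi/3$. Put $N=\lfloor\theta\phi(q)\log q\rfloor$, where $\theta>0$ is sufficiently small in terms of $d$ and $\ep$, and select $N$ ordinates $\gamma_1,\dots,\gamma_N\in J$ of these characters. By the Bose--Chowla theorem and Bertrand's postulate, there are integers $n_1,\dots,n_N\in[1,(2N)^d]$ with distinct $d$-fold sums. Their $l$-fold sums are then distinct for every $l\le d$.

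Move $\gamma_j$ to $\beta+\beta'n_j$. Here $\beta\in J$, the ratio $\beta'/\beta$ is irrational, and $\beta'>0$ is so small that the new $\gamma_j$ lie in $J$ and the arguments of the numbers $\frac12+i\gamma_j$ differ by at most $\frac1{10}$. Move the other ordinates slightly so that they are positive and, together with $\beta$ and $\beta'$, linearly independent. A relation now involves only the $\gamma_j$, and its coefficients $k_j$ satisfy $\sum k_j=\sum k_jn_j=0$. Its length therefore exceeds $2d\ge L$.

We have $X=\rho+Y_1+Y_2$ with $Y_1$ and $Y_2$ independent. Here
\[
Y_1=\Re\sum_{j=1}^Nw_{\gamma_j}\zeta\omega^{n_j},
\]
where $\zeta$ and $\omega$ are independent and uniform on the unit circle, and $1\le|w_{\gamma_j}|\le4$. The variable $Y_2$ comes from the other ordinates, which form a linearly independent system. Let $V_1\asymp N$ and $V_2\asymp V$ be the two variances, so that $V=V_1+V_2$. Put $S=Y_1/\sqrt{V_1}$ and $\lambda=V_1/(2V_2)\asymp\theta$.

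The characteristic function $\Phi_2(t)$ of $Y_2$ equals $e^{-V_2t^2/2}(1+O(Vt^4))$ for $|t|\le V^{-1/3}$, and it obeys Proposition~\ref{decay prop}. Since $Y_1$ is symmetric and $(\sin\rho t)/t=\rho+O(\rho^3t^2)$, Fourier inversion gives
\[
\delta-\frac12=\frac1{2\pi}\int_{-\infty}^\infty\frac{\sin\rho t}t\,\E\big(e^{itY_1}\big)\Phi_2(t)\,dt=\frac\rho{\sqrt{2\pi V_2}}\,\E e^{-\lambda S^2}+O\Big(\frac{\rho^3}{V^{3/2}}\Big).
\]
For a standard normal variable $\xi$ we have $\E e^{-\lambda\xi^2}=(1+2\lambda)^{-1/2}=\sqrt{V_2/V}$. As $\rho^2=o(V)$, it suffices to prove that
\begin{equation}\label{goal}
\big|\E e^{-\lambda S^2}-\E e^{-\lambda\xi^2}\big|\gg_{d,\theta}1.
\end{equation}

For $l\le d$, the distinctness of the $l$-fold sums gives
\[
\E Y_1^{2l}=4^{-l}\binom{2l}l\E\Big|\sum_jw_{\gamma_j}\omega^{n_j}\Big|^{2l}=4^{-l}\binom{2l}l\,l!\,(2V_1)^l+O_d(N^{l-1}),
\]
that is,
\begin{equation}\label{moments}
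\E S^{2l}=\E\xi^{2l}+O_d(1/N)\qquad(0\le l\le d).
\end{equation}
Let $\Omega$ be the event that $|\arg\omega|\le\frac1{10}(2N)^{-d}$ and that $\zeta$ lies in a certain arc of length $\frac15$. We choose the arc so that on $\Omega$ every term $w_{\gamma_j}\zeta\omega^{n_j}$ has argument at most $\pi/3$ in absolute value. Then $\P(\Omega)\asymp_dN^{-d}$, and $S\asymp\sqrt N$ on $\Omega$. Thus, for some $c_d>0$ depending only on $d$,
\begin{equation}\label{peak}
\E\big(S^{2d}\mathbf 1_\Omega\big)\ge c_d,\qquad\E\big(S^{2d-2}\mathbf 1_\Omega\big)\ll_d1/N.
\end{equation}

Write $e^{-y}=\sum_{l<d}(-y)^l/l!+(-1)^dR(y)$. For $y\ge0$ we have
\[
\frac{y^d}{d!}-\frac{y^{d+1}}{(d+1)!}\le R(y)\le\min\Big\{\frac{y^d}{d!},\frac{y^{d-1}}{(d-1)!}\Big\}.
\]
We use the second upper bound on $\Omega$ and the first on its complement. With \eqref{moments} and \eqref{peak}, this yields
\[
\E R(\lambda S^2)\le\frac{\lambda^d}{d!}\big(\E\xi^{2d}-c_d\big)+O_d(1/N),
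\qquad\text{whereas}\qquad
\E R(\lambda\xi^2)\ge\frac{\lambda^d}{d!}\E\xi^{2d}-O_d(\lambda^{d+1}).
\]
By \eqref{moments}, the polynomial parts of $e^{-\lambda S^2}$ and $e^{-\lambda\xi^2}$ have the same expectation up to $O_d(1/N)$. The left-hand side of \eqref{goal} is therefore at least $c_d\lambda^d/d!-O_d(\lambda^{d+1}+1/N)$. Since $\lambda\asymp\theta$, this establishes \eqref{goal} when $\theta$ is small enough and $q$ is large.
\end{proof}

\end{document}
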